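\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Dalg}{\mathfrak{D}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\CDN}{\mathsf{D}}
\newcommand{\Nab}{\mathsf{N}}
\newcommand{\TL}{\mathsf{S}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\sv}{\mathsf{s}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Hei}{\mathscr{H}}
\newcommand{\Ball}{\mathscr{B}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Sk}{\mathrm{Sk}_n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qt}[1]{\mathcal{A}_{#1}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\qprop}{\mathsf{\Lambda}}
\newcommand{\dprop}{\mathsf{\Lambda}^{\ast}}
\newcommand{\mprop}{\mathsf{\Lambda}^{\mathsf{mod}}}
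\newcommand{\uf}{\mathfrak{u}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorem-definition}[theorem]{Theorem-Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title[D-norms on projective modules over quantum tori]{Projective modules over quantum tori are metrized quantum vector bundles, with sharp H\"older dependence on the torus}
\author{Claude}
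\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L89, 46L87, 46L08, 58B34.}
\keywords{Noncommutative metric geometry, modular Gromov-Hausdorff propinquity, D-norms, Heisenberg modules, quantum tori, noncommutative connections.}

\begin{abstract}
Every Hermitian connection on a finitely generated projective module over a quantum torus of any dimension defines a metrized quantum vector bundle. Among Hilbert modules with a connection of bounded curvature, this property characterizes the finitely generated projective ones. Heisenberg modules, in any dimension, form $\frac12$-H\"older families for the modular Gromov-Hausdorff propinquity, with a constant independent of the family, even across the parameters where they degenerate. The exponent is exact at every point. We also determine the propinquity between any two quantum tori of the same dimension, built from the same norm, up to multiplicative constants.
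\end{abstract}
\maketitle

\section{Introduction}

Noncommutative metric geometry compares C*-algebras which are equipped with an analogue of the Lipschitz seminorm \cite{Rieffel98,Rieffel04}. Latr\'emoli\`ere's propinquity \cite{L-quantum,L-dual,L-triangle} is a Gromov-Hausdorff distance on such objects. His modular propinquity \cite{L-modular} extends it to Hilbert modules which carry a D-norm, that is, a norm which records the size of a vector and of its covariant derivative. Two problems arise for any natural class of modules: to decide whether their connections give D-norms, and to estimate the distance between the resulting objects. This paper addresses both problems over quantum tori.

The starting point is the main theorem of \cite{L-Heisenberg}: the canonical connection \cite{Connes80,ConnesRieffel87} of a Heisenberg module $\Hei_\theta^{p,q,d}$ over a quantum $2$-torus defines a D-norm. The sequel \cite{L-convergence} shows that these modules depend continuously on $\theta\neq\frac pq$ for the modular propinquity, without a rate. Huang \cite{Huang18} obtained D-norms from Levi-Civita connections on free modules. Gerhold, Lamando and Luef \cite{GLL24} assembled the Heisenberg modules of lattices in $\R^{2m}$ into a Banach bundle, and proved $\frac12$-H\"older continuity for the constant sections given by regular enough functions. Their estimates concern individual vectors, whereas the propinquity requires control of the whole unit ball of a D-norm. For the tori themselves, continuity for the propinquity is proved in \cite{L-tori}.

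We first fix some notations and recall the two basic definitions.

\begin{notation}
An integer $n\geq 2$ and a norm $\|\cdot\|$ on $\R^n$ are fixed throughout. The Euclidean norm, and the associated operator norm of matrices, are denoted by $|\cdot|$. The space of real skew-symmetric $n\times n$ matrices is $\Sk$. Hilbert modules are left modules, and all inner products are linear in their first variable. Seminorms take the value $\infty$ outside of their domain.
\end{notation}

\begin{convention}
We write $a\lesssim b$ when $a\leq Cb$ for a constant $C$ which depends \emph{only on $n$ and $\|\cdot\|$}, and $a\asymp b$ when $a\lesssim b\lesssim a$. The letter $C$ stands for such a constant unless we say otherwise.
\end{convention}

\begin{definition}[\cite{L-quantum}]
A \emph{Leibniz quantum compact metric space} $(\A,\Lip)$ is a unital C*-algebra with a lower semicontinuous, densely defined seminorm on its self-adjoint part, such that:
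\begin{enumerate}
\item the kernel of $\Lip$ is $\R 1$,
\item $\mathsf{mk}_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ is a metric for the weak* topology of the state space,
\item $\Lip(\Re(ab))$ and $\Lip(\Im(ab))$ are at most $\|a\|\Lip(b)+\Lip(a)\|b\|$ for self-adjoint $a,b$.
\end{enumerate}
\end{definition}

\begin{definition}[{\cite[Definition 3.8]{L-modular}}]\label{qvb-def}
A (Leibniz) \emph{metrized quantum vector bundle} over $(\A,\Lip)$ is a Hilbert $\A$-module $\M$ with a densely defined norm $\CDN\geq\|\cdot\|_\M$, called a \emph{D-norm}, such that:
\begin{enumerate}
\item the ball $\Ball=\{\xi\in\M:\CDN(\xi)\leq1\}$ is compact in $\M$,
\item $\CDN(a\xi)\leq(\|a\|+\Lip(a))\CDN(\xi)$ for all self-adjoint $a\in\A$ and all $\xi\in\M$,
\item $\Lip(\Re\inner{\xi}{\eta})$ and $\Lip(\Im\inner{\xi}{\eta})$ are at most $2\CDN(\xi)\CDN(\eta)$ for all $\xi,\eta\in\M$.
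\end{enumerate}
\end{definition}

Our first result, Theorem (\ref{dnorm-thm}), removes the restrictions on the dimension, the module and the connection from the theorem of \cite{L-Heisenberg}. \emph{Any} Hermitian connection on \emph{any} finitely generated projective module over \emph{any} quantum torus $\qt{\Theta}$ gives a D-norm. Conversely, a Hilbert module on which a connection of bounded curvature gives a D-norm must be finitely generated and projective.

Our second result, Theorem (\ref{main-thm}), is quantitative. The Heisenberg modules of \cite{Rieffel88} come in families $(\Hei_\Theta)_{\Theta\in\Sk}$, once we set $\Hei_\Theta=\{0\}$ where their construction breaks down. For every such family and all $\Theta,\Theta'\in\Sk$, the modular propinquity satisfies:
\begin{equation}\label{intro-eq}
\dist(\Theta,\Theta')^{\frac12}\lesssim\mprop(\Hei_\Theta,\Hei_{\Theta'})\lesssim|\Theta-\Theta'|^{\frac12}.
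\end{equation}
Here $\dist(\Theta,\Theta')$ is the distance from $\Theta'$ to the orbit of $\Theta$ under the obvious discrete group of symmetries, so it equals $|\Theta-\Theta'|$ when $\Theta'$ is near $\Theta$. For the modules of \cite{L-Heisenberg}, we obtain $\mprop(\Hei_\theta^{p,q,d},\Hei_{\theta'}^{p,q,d})\asymp|\theta-\theta'|^{1/2}$ on each interval $[\frac j2,\frac{j+1}2]$, $j\in\Z$, uniformly in $p,q,d$ and $j$. We also show that an arbitrary projective module with a connection belongs to a local family for which (\ref{intro-eq}) holds, the upper constant then depending on the family. For the base spaces, the propinquity is comparable to $\dist(\Theta,\Theta')^{1/2}$ for all pairs.

The exponent $\frac12$ has a history. Haagerup and R{\o}rdam \cite{HR95} found it, and showed it to be optimal, for norm perturbations of the generators of rotation algebras, and Gao \cite{Gao18} treated higher dimensions. The device of passing from one torus to another by tensoring with Weyl unitaries and compressing to the vacuum is taken from Gerhold and Shalit \cite{GS22} and from Gerhold, Pandey, Shalit and Solel \cite{GPSS21}. Our lower bound uses the trace of the logarithm of a commutator, an invariant which comes from \cite{dlHS84,Exel93}. What we add is estimates which are uniform over Lipschitz balls, a way to transfer them to modules, and a lower bound valid for all tunnels, which need not match generators with generators.

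We begin with the construction of Heisenberg modules, and then characterize the connections which give D-norms. Next we build bridges between quantum tori, and reduce the upper bound for modules to the existence of two comparison maps. We then prove the lower bound. The last two sections construct the comparison maps, first for arbitrary connections and then, with uniform constants, for Heisenberg modules.

\section{Background on quantum tori and Heisenberg modules}

For $\Theta\in\Sk$, the quantum torus $\qt{\Theta}$ is the universal C*-algebra generated by unitaries $U_\Theta^k$, $k\in\Z^n$, with:
\begin{equation*}
U_\Theta^kU_\Theta^l=e^{\frac i2k\cdot\Theta l}\,U_\Theta^{k+l}.
\end{equation*}
We often drop the index $\Theta$. The dual action of $\R^n$ is $\beta^xU^k=e^{ik\cdot x}U^k$, and $\delta_x$ is its derivative in the direction $x$. The canonical trace $\tr$ is faithful and $\beta$-invariant, and an element $a$ is determined by its Fourier coefficients $\hat a(k)=\tr(aU^{-k})$. A \emph{polynomial} is a finite linear combination of the $U^k$. For $a$ in $\qt{\Theta}$, or in a matrix algebra over $\qt{\Theta}$, we set:
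\begin{equation*}
\Lip_\Theta(a)=\sup_{x\neq0}\frac{\|\beta^xa-a\|}{\|x\|}.
\end{equation*}

\begin{theorem}[\cite{Rieffel98}]\label{Rieffel-thm}
The restriction of $\Lip_\Theta$ to self-adjoint elements makes $\qt{\Theta}$ a Leibniz quantum compact metric space. The set $\{a\in\qt{\Theta}:\|a\|\leq1,\ \Lip_\Theta(a)\leq1\}$ is compact.
\end{theorem}

The Fej\'er means of $a$ are averages of the $\beta^xa$. They are polynomials, they do not increase $\Lip_\Theta$, and they converge to $a$ uniformly on $\{\Lip_\Theta\leq1\}$, at a rate independent of $\Theta$.

A family of Heisenberg modules is specified by the following data.

\begin{hypothesis}\label{data-hyp}
Let $n=2m+r$ with $m,r\geq0$. Let $\ell:\R^n\to\R^r$ be a linear surjection with $\ell(\Z^n)\subseteq\Z^r$. Let $\Theta_\rho\in\Sk$, and let $\rho$ be a map from $\Z^n$ to the unitaries of $\C^d$ with $\rho(k)\rho(l)=e^{\frac i2k\cdot\Theta_\rho l}\rho(k+l)$.
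\end{hypothesis}

\begin{notation}
For $\Theta\in\Sk$, set $\Xi=\Theta-\Theta_\rho$, and let $\Xi_0$ be the compression of $\Xi$ to $\ker\ell$. Let $\sv(\Theta)$ be the least singular value of $\Xi_0$, with $\sv=\infty$ when $m=0$. Thus $\sv(\Theta')\leq\sv(\Theta)+|\Theta-\Theta'|$. We call $\Theta$ \emph{regular} when $\sv(\Theta)>0$.

Let $\mathbb{G}=\R^m\times\Z^r$ and $V=\R^{m+r}\times\R^{m+r}$, with the symplectic form $\omega((y,z),(y',z'))=z\cdot y'-y\cdot z'$. For $(y,z)\in\mathbb{G}\times\R^{m+r}$ and $\xi\in L^2(\mathbb{G})$, set:
\begin{equation*}
\sigma(y,z)\xi:t\longmapsto e^{iz\cdot(t-\frac y2)}\xi(t-y),\qquad\text{so that}\qquad\sigma(v)\sigma(v')=e^{\frac i2\omega(v,v')}\sigma(v+v').
\end{equation*}
Let $V_0=(\R^m\times\{0\})\times\R^{m+r}$. Its $\omega$-orthogonal is $V_1=\{0\}\times(\{0\}\times\R^r)$.

An \emph{embedding} for a regular $\Theta$ is a linear map $\tau:\R^n\to V$ such that the last $r$ coordinates of the first component of $\tau k$ are $\ell(k)$, and $\omega(\tau k,\tau l)=k\cdot\Xi l$ for all $k,l\in\R^n$.
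\end{notation}

\begin{lemma}\label{embedding-lemma}
Every regular $\Theta$ has an embedding $\tau$. For any embedding, $V=\tau(\R^n)\oplus V_1$, and there is a unique linear map $\nu:\R^n\to V_0$ with $\omega(\nu x,\tau k)=k\cdot x$ for all $x,k$. The matrix $\Omega\in\Sk$ defined by $x\cdot\Omega y=\omega(\nu x,\nu y)$ satisfies $|\Omega|=\sv(\Theta)^{-1}$.
\end{lemma}

\begin{proof}
Write $\R^n=\ker\ell\oplus E$, where $E$ is the $\Xi$-orthogonal of $\ker\ell$. On $\ker\ell$, let $\tau$ be a symplectic isomorphism onto $(\R^m\times\{0\})^2$. On $E$, set $\tau k=((0,\ell k),(0,S\ell k))$, where the skew matrix $S$ is defined by $-2\ell k\cdot S\ell l=k\cdot\Xi l$ for $k,l\in E$. This is an embedding.

Let $\tau$ be any embedding. If $\tau k\in V_1$, then $k\in\ker\ell$ and $\Xi_0k=0$, so $k=0$. By dimension, $V=\tau(\R^n)\oplus V_1$ and $V_0=\tau(\ker\ell)\oplus V_1$. As $\omega$ puts $V_0$ in duality with $V/V_1$, the map $\nu$ exists and is unique. Let $\Pi$ be the orthogonal projection onto $\ker\ell$. Testing against $\tau(\ker\ell)$ gives $\nu x\in-\tau(\Xi_0^{-1}\Pi x)+V_1$, whence $\Omega=-\Xi_0^{-1}\Pi$.
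\end{proof}

\begin{theorem-definition}[\cite{Connes80,Rieffel88}]\label{Heisenberg-def}
Assume Hypothesis (\ref{data-hyp}). Let $\Theta$ be regular, with embedding $\tau$. On the Schwartz space $\Sch\subseteq L^2(\mathbb{G})\otimes\C^d$, let $U_\Theta^k$ act as $\varpi^k=\sigma(\tau k)\otimes\rho(k)$, and set:
\begin{equation*}
\inner{\xi}{\eta}=\sum_{k\in\Z^n}(\xi,\varpi^k\eta)_{L^2}\,U_\Theta^k.
\end{equation*}
This is an $\qt{\Theta}$-valued inner product, and the completion of $\Sch$ is a finitely generated projective Hilbert $\qt{\Theta}$-module, the \emph{Heisenberg module} $\Hei_\Theta$.
\end{theorem-definition}

When $\Theta$ is not regular, we set $\Hei_\Theta=\{0\}$. When it is, the operators $\alpha^x=\sigma(\nu x)\otimes1$ satisfy:
\begin{equation}\label{alpha-eq}
\alpha^x\varpi^k=e^{ik\cdot x}\varpi^k\alpha^x,\qquad\alpha^x\alpha^y=e^{\frac i2x\cdot\Omega y}\alpha^{x+y}.
\end{equation}
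Hence $\inner{\alpha^x\xi}{\alpha^x\eta}=\beta^x\inner{\xi}{\eta}$, and $\alpha^x$ extends to an isometry of $\Hei_\Theta$. Since $\|\xi\|_{\Hei_\Theta}^2\leq\sum_k|(\xi,\varpi^k\xi)_{L^2}|$, the module norm is continuous for the Schwartz topology, so $\alpha$ is strongly continuous on $\Hei_\Theta$.

\begin{remark}\label{independence-rmk}
Up to isomorphism, $(\Hei_\Theta,\alpha)$ does not depend on the embedding. Indeed, if $\tau'$ is another one, the linear map $S$ of $V$ which fixes $V_1$ pointwise and satisfies $S\tau=\tau'$ preserves $\omega$ and $\mathbb{G}\times\R^{m+r}$, and $S\nu=\nu'$. Both $\sigma$ and $\sigma\circ S$ give irreducible representations of the Weyl relations of $\mathbb{G}$ and its dual group. They are unitarily equivalent by the Stone--von Neumann--Mackey theorem \cite{Mackey49}. The intertwiner carries $\varpi,\alpha$ to $\varpi',\alpha'$, and it preserves $\Sch$, which is the space of smooth vectors of both $\alpha$ and $\alpha'$ in $L^2$.
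\end{remark}

\begin{remark}\label{source-rmk}
The modules $\Hei_\theta^{p,q,d}$ of \cite{L-Heisenberg} correspond to $n=2$, $r=0$, $\Theta=2\pi\theta\mathsf{J}$ and $\Theta_\rho=2\pi\frac pq\mathsf{J}$, where $\mathsf{J}=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The embedding is $\tau(x,y)=(-\eth y,2\pi x)$ with $\eth=\theta-\frac pq$. We place $\varpi^k$ on the second variable of the inner product so as to make it left linear. The operator $\sigma_{\eth,d}^{x,y}$ of \cite{L-Heisenberg} is $\alpha^{2\pi\eth(y,-x)}$. Thus the norm $\CDN$ of the next section is the D-norm of \cite{L-Heisenberg} when $\|\cdot\|$ is invariant under a quarter turn. For other norms we measure $(x,y)$ by $\|(y,-x)\|$, since this is the quantity which enters the Leibniz inequalities.
\end{remark}

\section{D-norms from connections}

We describe a connection by its parallel transport along segments. This requires no smooth structure and no finiteness assumption on the module.

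\begin{definition}\label{connection-def}
A \emph{connection} on a Hilbert $\qt{\Theta}$-module $\M$ is a family $(\alpha^x)_{x\in\R^n}$ of linear maps of $\M$ such that, for all $a\in\qt{\Theta}$ and $\xi,\eta\in\M$:
\begin{enumerate}
\item $x\mapsto\alpha^x\xi$ is continuous, and $t\mapsto\alpha^{tx}$ is a one-parameter group for each $x$,
\item $\alpha^x(a\xi)=\beta^x(a)\alpha^x\xi$ and $\inner{\alpha^x\xi}{\alpha^x\eta}=\beta^x\inner{\xi}{\eta}$,
\item the norm $\CDN$ defined below is finite on a dense subspace:
\begin{equation*}
\CDN(\xi)=\max\{\|\xi\|,\Nab(\xi)\},\qquad\Nab(\xi)=\sup_{x\neq0}\frac{\|\alpha^x\xi-\xi\|}{\|x\|}.
\end{equation*}
\end{enumerate}
It has \emph{bounded curvature} when there is $\kappa\geq0$ with $\|\alpha^x\alpha^y-\alpha^{x+y}\|\leq\kappa|x||y|$ for all $x,y$.
\end{definition}

\begin{lemma}\label{smoothing-lemma}
Suppose that $\alpha$ satisfies (1), (2) and the curvature bound, and let $g\in C_c^\infty(\R^n)$. Then $G=\int g(y)\alpha^y\,dy$ maps the unit ball of $\M$ into a multiple of $\Ball$. In particular, (3) holds.
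\end{lemma}

\begin{proof}
Each $\alpha^y$ is an isometry, and:
\begin{equation*}
\alpha^xG-G=\int g(y)(\alpha^x\alpha^y-\alpha^{x+y})\,dy+\int(g(y-x)-g(y))\alpha^y\,dy.
\end{equation*}
Both terms have norm $O(|x|)$. To get (3), let $g$ run through an approximate identity.
\end{proof}

By (\ref{alpha-eq}), each Heisenberg module thus carries a connection of bounded curvature. Definition (\ref{connection-def}) also covers all the Hermitian connections of \cite{Connes80}.

\begin{example}\label{projective-ex}
A finitely generated projective Hilbert module is isomorphic to a module of rows $\qt{\Theta}^Np$, where $p$ is a smooth projection in $M_N(\qt{\Theta})$. A Hermitian connection in the sense of \cite{Connes80} has the form $\nabla_x\xi=(\delta_x\xi)p+\xi\Gamma_x$, where $\Gamma_x=p\Gamma_xp$ is smooth, skew-adjoint and linear in $x$. Set $X_x=\Gamma_x+(\delta_xp)p-p(\delta_xp)$. Then $\nabla_x\xi=\delta_x\xi+\xi X_x$, and:
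\begin{equation}\label{pair-eq}
X_x^\ast=-X_x,\qquad\delta_xp=X_xp-pX_x.
\end{equation}
We call $(p,X)$ a \emph{connection pair} whenever $p$ is a smooth projection and $X_x$ is smooth, linear in $x$ and satisfies (\ref{pair-eq}).

Given such a pair, let $w_x(t)$ be the unitary solution of $w_x'=\beta^{tx}(X_x)w_x$ with $w_x(0)=1$. The group generated by $\delta_x+(\,\cdot\,)X_x$ on $\qt{\Theta}^N$ is $\alpha^{tx}\xi=\beta^{tx}(\xi)w_x(t)$. By (\ref{pair-eq}), it commutes with right multiplication by $p$. As $\|\alpha^{tx}\xi-\xi\|\leq j\|\alpha^{tx/j}\xi-\xi\|$ for all integers $j\geq 1$, we have for every $\xi\in\qt{\Theta}^N$:
\begin{equation}\label{limsup-eq}
\Nab(\xi)=\sup_{\|x\|=1}\ \limsup_{t\to0^+}\left\|\frac{\beta^{tx}\xi-\xi}{t}+\xi X_x\right\|.
\end{equation}
So $\alpha$ restricts to a connection on $\qt{\Theta}^Np$, and $\Nab(\xi)=\sup_{\|x\|=1}\|\nabla_x\xi\|$ for smooth $\xi$.
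\end{example}

For the converse half of the next theorem, we use the following theorem of Lax \cite{Lax54}. If a compact operator on a Banach space is symmetric for a continuous inner product, then it extends to a compact operator on the Hilbert space completion.

\begin{theorem}\label{dnorm-thm}
Let $\Theta\in\Sk$, and let $\alpha$ be a connection on a Hilbert $\qt{\Theta}$-module $\M$.
\begin{enumerate}
\item If $\M$ is finitely generated and projective, then $(\M,\CDN)$ is a metrized quantum vector bundle over $(\qt{\Theta},\Lip_\Theta)$.
\item If $\alpha$ has bounded curvature and $\Ball$ is compact, then $\M$ is finitely generated and projective.
\end{enumerate}
\end{theorem}

\begin{proof}
As in \cite{L-Heisenberg}, Condition (2) of Definition (\ref{connection-def}) and the triangle inequality give:
\begin{equation}\label{Leibniz-eq}
\Nab(a\xi)\leq\|a\|\Nab(\xi)+\Lip_\Theta(a)\|\xi\|,\qquad\Lip_\Theta(\inner{\xi}{\eta})\leq\|\xi\|\Nab(\eta)+\Nab(\xi)\|\eta\|.
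\end{equation}
These imply the two Leibniz inequalities. Moreover $\Ball$ is closed, because $\CDN$ is a supremum of continuous functions.

(1) There are $\eta_1,\ldots,\eta_N\in\M$ with $\xi=\sum_j\inner{\xi}{\eta_j}\eta_j$ for all $\xi\in\M$. Choose $\eta_j'$ with $\CDN(\eta_j')<\infty$ and $\sum_j\|\eta_j-\eta_j'\|\|\eta_j\|\leq\frac12$. Then:
\begin{equation*}
\|\xi\|\leq2\sum_j\left\|\inner{\xi}{\eta_j'}\right\|\|\eta_j\|.
\end{equation*}
So the linear map $\xi\mapsto(\inner{\xi}{\eta_j'})_j$ is bounded below. By (\ref{Leibniz-eq}) and Theorem (\ref{Rieffel-thm}), it sends $\Ball$ into a compact subset of $\qt{\Theta}^N$. Hence $\Ball$ is totally bounded, and therefore compact.

(2) Let $\mathcal{K}$ be the completion of $\M$ for $(\xi,\eta)=\tr\inner{\xi}{\eta}$, with norm $\|\cdot\|_2$. The operators $U^k$ and $\alpha^x$ are unitary on $\mathcal{K}$. The operator $\alpha^{-x-y}\alpha^x\alpha^y-1$ is an adjointable module map, so the curvature bound also holds on $\mathcal{K}$.

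Choose $\delta\in(0,1]$ with $\kappa\delta^2\leq\frac12$, and a nonzero, even, smooth $g\geq0$ supported in $\{|x|\leq\delta\}$. The operator $G$ of Lemma (\ref{smoothing-lemma}) is compact on $\M$ and symmetric for $(\cdot,\cdot)$. By Lax's theorem, it is compact on $\mathcal{K}$. For $\xi\in\M$, we have:
\begin{equation*}
GU^k\xi=U^k\int e^{ik\cdot x}g(x)\alpha^x\xi\,dx,\qquad G^2U^k\xi=U^k\int e^{ik\cdot x}F(x)\,dx,
\end{equation*}
where $F(x)=\int g(y)g(x-y)\alpha^y\alpha^{x-y}\xi\,dy$. The curvature bound gives $\|F(x)\|_2\geq\frac12(g\ast g)(x)\|\xi\|_2$. Both $g$ and $F$ are supported in $(-\pi,\pi)^n$. Parseval's identity for $\mathcal{K}$-valued Fourier series thus provides $c_1,c_2>0$, independent of $\xi$, with:
\begin{equation*}
\sum_k\|GU^k\xi\|_2^2=c_1^2\|\xi\|_2^2,\qquad\sum_k\|G^2U^k\xi\|_2^2\geq c_2^2\|\xi\|_2^2.
\end{equation*}
Choose a finite rank operator $Q=\sum_{j=1}^N(\cdot,e_j)f_j$ on $\mathcal{K}$, with $e_j\in\M$ and $\|G-Q\|\leq\frac{c_2}{2c_1}$. Then $\sum_k\|QGU^k\xi\|_2^2\geq\frac14c_2^2\|\xi\|_2^2$. Setting $\eta_j=Ge_j\in\M$, we get $c>0$ such that for all $\xi\in\M$:
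\begin{equation*}
\sum_j\tr\left(\inner{\xi}{\eta_j}\inner{\eta_j}{\xi}\right)=\sum_{j,k}|(U^k\xi,\eta_j)|^2\geq c\tr\inner{\xi}{\xi}.
\end{equation*}
Let $S\xi=\sum_j\inner{\xi}{\eta_j}\eta_j$ and $b=\inner{S\xi}{\xi}-c\inner{\xi}{\xi}$. Replacing $\xi$ by $a\xi$ above, we find $\tr(aba^\ast)\geq0$ for all $a\in\qt{\Theta}$. As $\tr$ is faithful, $b\geq0$. Thus $S\geq c$ is invertible. Since $S$ factors through $\qt{\Theta}^N$, so does the identity of $\M$.
\end{proof}

Large curvature makes the ball $\Ball$ small. This form of the uncertainty principle explains our convention for nonregular $\Theta$.

\begin{lemma}\label{uncertainty-lemma}
If $\xi\in\Hei_\Theta$ and $\CDN(\xi)\leq1$, then $\|\xi\|\lesssim\sv(\Theta)^{1/2}$.
\end{lemma}

\begin{proof}
We may assume $0<\sv(\Theta)<\infty$. Choose $x,y$ with $x\cdot\Omega y=\pi$ and $|x|^2=|y|^2=\pi\sv(\Theta)$. Then $\alpha^x$ and $\alpha^y$ anticommute, so:
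\begin{equation*}
2\alpha^x\alpha^y=(\alpha^x-1)(\alpha^y-1)-(\alpha^y-1)(\alpha^x-1).
\end{equation*}
Applying this to $\xi$ gives $2\|\xi\|\leq2(\|x\|+\|y\|)$.
\end{proof}

\begin{remark}
The curvature bound cannot be dropped from Theorem (\ref{dnorm-thm})(2). Let $\theta$ be irrational, and choose fractions with $\sum_j|\theta-\frac{p_j}{q_j}|^{1/2}<\infty$. Give the Hilbert module $\bigoplus_j\Hei_\theta^{p_j,q_j,q_j}$ the direct sum connection. The coordinate projections do not increase $\CDN$, so by Lemma (\ref{uncertainty-lemma}) the tails of the elements of $\Ball$ are uniformly small. Hence $\Ball$ is compact, although the module is not finitely generated.
\end{remark}

\section{Gaussian bridges between quantum tori}

We recall from \cite{L-quantum,L-modular} what we need about the propinquity. Our \emph{bridges} from $(\A,\Lip)$ to $(\A',\Lip')$ consist of unital *-monomorphisms $\pi,\pi'$ of $\A,\A'$ into a unital C*-algebra $\Dalg$, and a nonzero projection $P\in\Dalg$. The \emph{reach} is the Hausdorff distance between $\{\pi(a)P:\Lip(a)\leq1\}$ and $\{P\pi'(b):\Lip'(b)\leq1\}$, for self-adjoint $a,b$. The \emph{height} is the least $\varepsilon$ such that each state of $\A$, and each state of $\A'$, is within $\mathsf{mk}$-distance $\varepsilon$ of the restriction of a state $\varphi$ of $\Dalg$ with $\varphi(P)=1$. The \emph{length} is the larger of the reach and the height.

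A \emph{modular bridge} between metrized quantum vector bundles $\M$ and $\M'$ adds a family of pairs $(\xi_j,\eta_j)\in\Ball\times\Ball'$. If the $\xi_j$ exhaust $\Ball$ and the $\eta_j$ exhaust $\Ball'$, its length is the larger of the length of the bridge and:
\begin{equation}\label{modular-reach-eq}
\sup_{i,j}\left\|\pi(\inner{\xi_i}{\xi_j})P-P\pi'(\inner{\eta_i}{\eta_j}')\right\|.
\end{equation}
The quantum propinquity $\qprop$ and the modular propinquity $\mprop$ are the infima of the total lengths of finite chains of bridges and of modular bridges, of a slightly more general kind. A modular bridge is at least as long as its underlying bridge, so $\qprop(\A,\A')\leq\mprop(\M,\M')$.

Our bridges come from a variant of the dilations of \cite{GS22,GPSS21}.

\begin{definition}\label{Gaussian-def}
Let $\Theta,\Theta'\in\Sk$ and $h>0$. Let $A,B$ be real $n\times n$ matrices with:
\begin{equation*}
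B^{\mathsf T}A=\tfrac12(\Theta'-\Theta),\qquad|A|\leq2,\qquad|B|\leq h.
\end{equation*}
On $L^2(\R^n)$, set $W^k\varphi:x\mapsto e^{ix\cdot Ak}\varphi(x-Bk)$. As $W^kW^l=e^{-iBk\cdot Al}W^{k+l}$, there is a unital *-morphism:
\begin{equation*}
\pi:\qt{\Theta}\to\qt{\Theta'}\otimes\mathfrak{B}(L^2(\R^n)),\qquad\pi(U_\Theta^k)=U_{\Theta'}^k\otimes W^k.
\end{equation*}
Let $f(x)=(\pi h)^{-n/4}e^{-|x|^2/2h}$, and let $P$ be the tensor product of $1$ with the projection onto $\C f$. The map $\Phi:\qt{\Theta}\to\qt{\Theta'}$ defined by $P\pi(a)P=(\Phi(a)\otimes1)P$ is a \emph{Gaussian map of scale $h$}.
\end{definition}

Gaussian maps of scale $h$ exist as soon as $h\geq|\Theta-\Theta'|$: take $A=1$ and $B=\frac12(\Theta-\Theta')$. They are unital and completely positive. Since $Bk\cdot Ak=0$, a Gaussian integral gives:
\begin{equation}\label{symbol-eq}
\Phi(U_\Theta^k)=\mu(k)U_{\Theta'}^k,\qquad\mu(k)=\exp\left(-\frac{|Bk|^2}{4h}-\frac{h|Ak|^2}{4}\right).
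\end{equation}
So $\Phi$ commutes with the dual actions, and $\Lip_{\Theta'}\circ\Phi\leq\Lip_\Theta$. As $\mu$ does not vanish, $\Phi$ and $\pi$ are injective.

\begin{lemma}\label{Gaussian-lemma}
Let $\Phi:\qt{\Theta}\to\qt{\Theta'}$ and $\Phi':\qt{\Theta'}\to\qt{\Theta}$ be Gaussian maps of scale $h$. For all matrices $a,b$ over $\qt{\Theta}$, of any size:
\begin{enumerate}
\item $\|\Phi'\Phi(a)-a\|\lesssim\sqrt h\,\Lip_\Theta(a)$,
\item $\|(1-P)\pi(a)P\|\lesssim\sqrt h\,\Lip_\Theta(a)$,
\item $\|\Phi(ba)-\Phi(b)\Phi(a)\|\lesssim\sqrt h\,\|b\|\,\Lip_\Theta(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{symbol-eq}), $\Phi'\Phi$ is the average of $\beta^x$ against a centered Gaussian probability measure whose covariance matrix has norm $\lesssim h$. This gives (1).

For (2), taking Fej\'er means, we may assume that $a$ is a polynomial. Let $c_j=(2h)^{-1/2}(x_j+h\partial_j)$. The number operator $\sum_jc_j^\ast c_j$ has kernel $\C f$ and is at least $1$ on the orthogonal of $f$. By differentiation:
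\begin{equation*}
c_jW^kf=(2h)^{-\frac12}\left((Bk)_j+ih(Ak)_j\right)W^kf.
\end{equation*}
Represent the matrices over $\qt{\Theta'}$ faithfully on a Hilbert space, and let $v$ be a unit vector of it. Then $(1\otimes c_j)\pi(a)(v\otimes f)=\pi(a_j)(v\otimes f)$, where:
\begin{equation*}
a_j=(2h)^{-\frac12}\left(h\,\delta_{A^{\mathsf T}e_j}a-i\,\delta_{B^{\mathsf T}e_j}a\right),\qquad\|a_j\|\lesssim\sqrt h\,\Lip_\Theta(a),
\end{equation*}
and $(e_j)$ is the canonical basis of $\R^n$. Hence $\|(1-P)\pi(a)(v\otimes f)\|^2\leq\sum_j\|a_j\|^2$, which proves (2).

The left side of (3) is $\|P\pi(b)(1-P)\pi(a)P\|$, so (3) follows from (2).
\end{proof}

The next proposition is our tool for all upper bounds. It only asks for one-sided inequalities between inner products, from which approximate equalities follow.

\begin{proposition}\label{comparison-prop}
Let $\M,\M'$ be finitely generated projective Hilbert modules with connections over $\qt{\Theta},\qt{\Theta'}$. Let $\Phi,\Phi'$ be as in Lemma (\ref{Gaussian-lemma}) and let $\varepsilon>0$. Suppose that $T:\M\to\M'$ and $T':\M'\to\M$ are linear maps such that, for all $\xi\in\Ball$ and $\eta\in\Ball'$:
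\begin{enumerate}
\item[(a)] $\inner{T\zeta}{T\zeta}'\leq\Phi\inner{\zeta}{\zeta}$ for all $\zeta\in\M$, and $\inner{T'\zeta}{T'\zeta}\leq\Phi'\inner{\zeta}{\zeta}'$ for all $\zeta\in\M'$,
\item[(b)] $T\xi$ is within $\varepsilon$ of $\Ball'$, and $T'\eta$ is within $\varepsilon$ of $\Ball$,
\item[(c)] $\|T'T\xi-\xi\|\leq\varepsilon$ and $\|TT'\eta-\eta\|\leq\varepsilon$.
\end{enumerate}
Then $\mprop(\M,\M')\lesssim\sqrt h+\varepsilon$. In particular, $\qprop(\qt{\Theta},\qt{\Theta'})\lesssim|\Theta-\Theta'|^{1/2}$.
\end{proposition}

\begin{proof}
We use the bridge formed by $\pi$, by $\pi':b\mapsto b\otimes1$ and by $P$. Lemma (\ref{Gaussian-lemma})(2) gives, for all $a\in\qt{\Theta}$ and $b\in\qt{\Theta'}$:
\begin{equation}\label{bn-eq}
\|\pi(a)P-P\pi'(b)\|\leq C\sqrt h\,\Lip_\Theta(a)+\|\Phi(a)-b\|.
\end{equation}
Pairing $a$ with $\Phi(a)$, and $b$ with $\Phi'(b)$, shows that the reach is $\lesssim\sqrt h$. If $\psi$ is a state of $\qt{\Theta'}$, its tensor product with the vector state of $f$ is $1$ at $P$, and restricts to $\psi$ and to $\psi\circ\Phi$. Any state $\varphi$ of $\qt{\Theta}$ is within $C\sqrt h$ of $(\varphi\circ\Phi')\circ\Phi$, by Lemma (\ref{Gaussian-lemma})(1). So the height is $\lesssim\sqrt h$. This proves the last assertion.

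By (a), $T$ and $T'$ are contractions. Consider the sesquilinear map:
\begin{equation*}
Q(\xi_1,\xi_2)=\Phi\inner{\xi_1}{\xi_2}-\inner{T\xi_1}{T\xi_2}'.
\end{equation*}
Let $\xi\in\Ball$. Both parts of (a) together give:
\begin{equation*}
0\leq\Phi'Q(\xi,\xi)\leq\Phi'\Phi\inner{\xi}{\xi}-\inner{T'T\xi}{T'T\xi}.
\end{equation*}
As $\Lip_\Theta(\inner{\xi}{\xi})\leq2$, Lemma (\ref{Gaussian-lemma})(1) and (c) yield $\|\Phi'Q(\xi,\xi)\|\lesssim\sqrt h+\varepsilon$. To remove $\Phi'$, pick $\eta\in\Ball'$ within $\varepsilon$ of $T\xi$, and set $b=\Phi\inner{\xi}{\xi}-\inner{\eta}{\eta}'$. Then $\|b-Q(\xi,\xi)\|\leq2\varepsilon$ and $\Lip_{\Theta'}(b)\leq4$. Therefore:
\begin{equation*}
\|b\|\leq\|\Phi\Phi'(b)\|+C\sqrt h\leq\|\Phi'Q(\xi,\xi)\|+2\varepsilon+C\sqrt h.
\end{equation*}
Thus $\|Q(\xi,\xi)\|\lesssim\sqrt h+\varepsilon$. By polarization, $\|Q(\xi_1,\xi_2)\|\lesssim\sqrt h+\varepsilon$ on $\Ball\times\Ball$.

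We take for our family all pairs $(\xi,\eta)\in\Ball\times\Ball'$ with $\|T\xi-\eta\|\leq2\varepsilon$. Every $\xi\in\Ball$ occurs, by (b). Every $\eta\in\Ball'$ occurs too: choose $\xi\in\Ball$ within $\varepsilon$ of $T'\eta$ and use (c). For two such pairs:
\begin{equation*}
\left\|\Phi\inner{\xi_1}{\xi_2}-\inner{\eta_1}{\eta_2}'\right\|\leq\|Q(\xi_1,\xi_2)\|+4\varepsilon.
\end{equation*}
By (\ref{bn-eq}) and (\ref{Leibniz-eq}), the quantity (\ref{modular-reach-eq}) is $\lesssim\sqrt h+\varepsilon$.
\end{proof}

\section{A lower bound for the propinquity}

We prove our lower bound for the dual propinquity $\dprop$, which satisfies $\dprop\lesssim\qprop$ \cite{L-dual,L-triangle}. A \emph{tunnel} from $(\A,\Lip)$ to $(\A',\Lip')$ is a Leibniz quantum compact metric space $(\Dalg,\TL)$ with *-epimorphisms $\pi,\pi'$ onto $\A,\A'$, for which $\Lip$ and $\Lip'$ are the quotient seminorms of $\TL$. Its \emph{extent} is the least $\varepsilon$ such that every state of $\Dalg$ is within $\mathsf{mk}_\TL$-distance $\varepsilon$ of a state which factors through $\pi$, and of one which factors through $\pi'$. The infimum of these extents is $\dprop(\A,\A')$. In a tunnel of extent at most $\varepsilon$, evaluation at states gives, for all self-adjoint $a\in\Dalg$:
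\begin{equation}\label{tunnel-eq}
\|a\|\leq\min\{\|\pi(a)\|,\|\pi'(a)\|\}+\varepsilon\,\TL(a).
\end{equation}

Any lower bound must account for the following symmetries.

\begin{notation}
Let $\|\cdot\|_\ast$ be the dual norm of $\|\cdot\|$, and let $\mathcal{G}$ be the finite group of all $g\in GL_n(\Z)$ which preserve $\|\cdot\|_\ast$. We set:
\begin{equation*}
\dist(\Theta,\Theta')=\min\left\{|g^{\mathsf T}\Theta g+2\pi\Delta-\Theta'|:g\in\mathcal{G},\ \Delta\in\Sk\cap M_n(\Z)\right\}.
\end{equation*}
The orbit $\{g^{\mathsf T}\Theta g+2\pi\Delta\}$ is discrete. So each $\Theta$ has a neighborhood on which $\dist(\Theta,\Theta')=|\Theta-\Theta'|$.
\end{notation}

If $\Theta'$ is in the orbit of $\Theta$, then sending the $n$ generators $U_{\Theta'}^{e_j}$ to $U_\Theta^{ge_j}$ defines a *-isomorphism. It carries $\beta^{g^{\mathsf T}x}$ to $\beta^x$, so it preserves the Lipschitz seminorms. Our first lemma says that there are no other isometries.

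\begin{lemma}\label{rigidity-lemma}
Let $\gamma:\qt{\Theta'}\to\qt{\Theta}$ be a *-isomorphism with $\Lip_\Theta\circ\gamma=\Lip_{\Theta'}$ on self-adjoint elements. There are $g\in\mathcal{G}$ and scalars $\lambda_k$ such that $\gamma(U_{\Theta'}^k)=\lambda_kU_\Theta^{gk}$ for all $k$.
\end{lemma}

\begin{proof}
The group $\mathrm{Iso}$ of *-automorphisms of $\qt{\Theta}$ which preserve $\Lip_\Theta$ on self-adjoint elements is compact for pointwise convergence, by the Arzel\`a-Ascoli theorem; see \cite[Corollary 2.13]{BCFL23}. It contains all the $\beta^x$. Let $\mathcal{P}$ be the union of the finite dimensional $\mathrm{Iso}$-invariant subspaces of $\qt{\Theta}$. By the Peter-Weyl theorem, $\mathcal{P}$ is a dense subspace. A finite dimensional $\beta$-invariant subspace is spanned by some of the $U^k$. So $\mathcal{P}$ is spanned by some of the $U^k$ and, being dense, it is the space of all polynomials. This description of the polynomials only involves the metric structure, so $\gamma$ maps polynomials onto polynomials.

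Let $u$ be a unitary polynomial, and let $k_+$ and $k_-$ be its largest and smallest frequencies for the lexicographic order. The coefficient of $uu^\ast=1$ at $k_+-k_-$ is nonzero, so $k_+=k_-$. Hence $\gamma(U_{\Theta'}^k)=\lambda_kU_\Theta^{gk}$ for a bijection $g$ of $\Z^n$, which is additive since $\gamma$ is multiplicative.

For $k\neq0$ and $|\lambda|=1$, the spectrum of $\lambda U^k$ is the whole circle, so $\Lip(\Re(\lambda U^k))=\|k\|_\ast$. Thus $g\in\mathcal{G}$.
\end{proof}

For unitaries $u,v\in\qt{\Theta}$, we write $[u,v]=uvu^\ast v^\ast$. If $t\in\R$ and $\|e^{-it}[u,v]-1\|\leq\frac12$, we set:
\begin{equation*}
\iota(u,v;t)=-i\tr\log\left(e^{-it}[u,v]\right)\in[-1,1].
\end{equation*}
The next lemma rests on a standard property of the determinant of \cite{dlHS84}.

\begin{lemma}\label{iota-lemma}
Let $u,v,u',v'$ be unitaries such that $\|e^{-it}[u,v]-1\|$, $\|u-u'\|$ and $\|v-v'\|$ are at most $\frac1{100}$. Then:
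\begin{equation*}
\iota(u',v';t)=\iota(u,v;t),\qquad\iota(u^2,v^2;4t)=4\,\iota(u,v;t).
\end{equation*}
\end{lemma}

\begin{proof}
The function $\tr\circ\log$ is invariant under unitary conjugation. It is additive on products of at most five unitaries $w_j$ within $\frac1{100}$ of $1$: along $w(s)=\prod_j\exp(s\log w_j)$, its derivative is $\tr(w^{-1}w')=\sum_j\tr\log w_j$.

Write $u'=w_1u$ and $v'=w_2v$. Then:
\begin{equation*}
[u',v']=w_1\,(uw_2u^\ast)\,[u,v]\,w_2^\ast\,(v'w_1^\ast v'^\ast),
\end{equation*}
which gives the first identity. The relations $[u^2,v]=u[u,v]u^\ast[u,v]$ and $[u,v^2]=[u,v]\,v[u,v]v^\ast$ show that $[u^2,v^2]$ is a product of four conjugates of $[u,v]$, which gives the second.
\end{proof}

A tunnel of extent $\varepsilon$ transports the generators with an error of order $\varepsilon$. It also transports their powers, up to order $\varepsilon^{-1}$, while $\iota$ grows quadratically in the power. This is why the tunnel determines $\Theta$ up to $\varepsilon^2$.

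\begin{theorem}\label{lower-thm}
For all $\Theta,\Theta'\in\Sk$:
\begin{equation*}
\dprop(\qt{\Theta},\qt{\Theta'})\asymp\qprop(\qt{\Theta},\qt{\Theta'})\asymp\dist(\Theta,\Theta')^{\frac12}.
\end{equation*}
\end{theorem}

\begin{proof}
Proposition (\ref{comparison-prop}), applied to the point of the orbit of $\Theta$ nearest to $\Theta'$, gives $\qprop\lesssim\dist^{1/2}$. It remains to prove $\dist^{1/2}\lesssim\dprop$.

If this fails, there are tunnels $(\Dalg_j,\TL_j,\pi_j,\pi_j')$ from $\qt{\Theta_j}$ to $\qt{\Theta_j'}$, of extent at most $\varepsilon_j>0$, with $\varepsilon_j^2/\dist(\Theta_j,\Theta_j')\to0$. As $\dist$ is bounded, $\varepsilon_j\to0$. Reducing entries modulo $2\pi$ and passing to a subsequence, we may assume that $\Theta_j\to\Theta_\infty$ and $\Theta_j'\to\Theta_\infty'$.

For a seminorm $\TL$ on self-adjoint elements, write $\tilde\TL(a)=\TL(\Re a)+\TL(\Im a)$. The Leibniz property gives $\tilde\TL_j(ab)\lesssim\|a\|\tilde\TL_j(b)+\tilde\TL_j(a)\|b\|$, and (\ref{tunnel-eq}) gives:
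\begin{equation}\label{tunnel2-eq}
\|a\|\leq2\|\pi_j'(a)\|+\varepsilon_j\tilde\TL_j(a)\qquad(a\in\Dalg_j).
\end{equation}

\emph{Step 1: the limit isometry.} Fix a free ultrafilter $\uf$ on $\N$. Given Leibniz quantum compact metric spaces $(\A_j,\TL_j)$, consider in the C*-ultraproduct the classes $[a_j]$ of sequences with $\|a_j\|$ and $\tilde\TL_j(a_j)$ bounded. They form a *-algebra, whose closure we call the limit of the $\A_j$. For $a$ self-adjoint in this limit, let $\TL_\uf(a)$ be the infimum of $\lim_\uf\TL_j(a_j)$ over all self-adjoint sequences representing $a$.

By (\ref{tunnel-eq}) and the C*-identity, the $\pi_j$ induce an isometric *-morphism from the limit of the $\Dalg_j$ to the limit of the $\qt{\Theta_j}$. A self-adjoint $a_j\in\qt{\Theta_j}$ has a self-adjoint lift with seminorm at most $\Lip_{\Theta_j}(a_j)+\frac1j$, and the norm of this lift is controlled by (\ref{tunnel-eq}). So this morphism is onto and preserves the limit seminorms. The same holds for the $\pi_j'$.

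The limit of the $\qt{\Theta_j}$ is $(\qt{\Theta_\infty},\Lip_{\Theta_\infty})$. To see this, let $\Phi_j:\qt{\Theta_\infty}\to\qt{\Theta_j}$ be Gaussian maps whose scales tend to $0$. The contraction $a\mapsto[\Phi_j(a)]$ sends $U_{\Theta_\infty}^k$ to $[U_{\Theta_j}^k]$, so it is a *-morphism. It preserves the trace, so it is injective. It is onto the limit because Fej\'er means converge uniformly in $j$. The limit seminorm is at most $\Lip_{\Theta_\infty}$ since $\Phi_j$ does not increase $\Lip$. Conversely, if $(a_j)$ represents $a$, then $\|\beta^xa-a\|=\lim_\uf\|\beta^xa_j-a_j\|\leq\|x\|\lim_\uf\Lip_{\Theta_j}(a_j)$.

The same applies to the $\qt{\Theta_j'}$. We obtain a *-isomorphism $\gamma:\qt{\Theta_\infty'}\to\qt{\Theta_\infty}$ which preserves the seminorms, and such that $\gamma[\pi_j'(a_j)]=[\pi_j(a_j)]$ whenever $\|a_j\|$ and $\tilde\TL_j(a_j)$ are bounded. Let $g$ and $\lambda_k$ be given by Lemma (\ref{rigidity-lemma}).

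\emph{Step 2: amplification.} Let $k,l$ be two vectors of the canonical basis and set $t_j=k\cdot\Theta_j'l$. Let $c\in(0,1]$ be a small constant, depending only on $n$ and $\|\cdot\|$, and take $j$ so large that $\varepsilon_j\leq c$. Let $s$ range over the powers $1,2,4,\ldots$ of $2$ with $s\varepsilon_j\leq c$.

Lifting real and imaginary parts, we find $a_s,b_s\in\Dalg_j$ with $\pi_j'(a_s)=U^{sk}$, $\pi_j'(b_s)=U^{sl}$ and $\tilde\TL_j(a_s),\tilde\TL_j(b_s)\lesssim s$. By (\ref{tunnel2-eq}), their norms are $\lesssim1$. Consider the elements:
\begin{equation*}
a_s^\ast a_s-1,\qquad a_sa_s^\ast-1,\qquad a_s^2-a_{2s},\qquad a_sb_s-e^{is^2t_j}b_sa_s,
\end{equation*}
and the analogues of the first three for $b_s$, where $a_{2s},b_{2s}$ only appear if $2s\varepsilon_j\leq c$. They lie in $\ker\pi_j'$ and satisfy $\tilde\TL_j\lesssim s$. By (\ref{tunnel2-eq}), their norms are $\lesssim s\varepsilon_j$.

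If $c$ is small, $\pi_j(a_s)$ and $\pi_j(b_s)$ are therefore invertible, and within $Cs\varepsilon_j$ of their unitary parts $u_s,v_s\in\qt{\Theta_j}$. For $c$ small enough, we also get:
\begin{equation*}
\max\left\{\|u_s^2-u_{2s}\|,\ \|v_s^2-v_{2s}\|,\ \|e^{-is^2t_j}[u_s,v_s]-1\|\right\}\leq\tfrac1{100}.
\end{equation*}
Lemma (\ref{iota-lemma}) then gives:
\begin{equation*}
\iota(u_{2s},v_{2s};4s^2t_j)=\iota(u_s^2,v_s^2;4s^2t_j)=4\,\iota(u_s,v_s;s^2t_j).
\end{equation*}
By induction, $s^2|\iota(u_1,v_1;t_j)|=|\iota(u_s,v_s;s^2t_j)|\leq1$. The largest admissible $s$ exceeds $c/(2\varepsilon_j)$, so:
\begin{equation}\label{small-iota-eq}
|\iota(u_1,v_1;t_j)|\leq4c^{-2}\varepsilon_j^2.
\end{equation}

\emph{Step 3: conclusion.} As $j$ varies, $a_1$ and $b_1$ have bounded norms and seminorms. By Step 1, $\|u_1-\lambda_kU_{\Theta_j}^{gk}\|$ and $\|v_1-\lambda_lU_{\Theta_j}^{gl}\|$ tend to $0$ along $\uf$. The commutator of these two monomials is the scalar $\exp(i\,gk\cdot\Theta_jgl)$. By Lemma (\ref{iota-lemma}), for $\uf$-almost all $j$:
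\begin{equation*}
\iota(u_1,v_1;t_j)\equiv k\cdot(g^{\mathsf T}\Theta_jg-\Theta_j')l\pmod{2\pi}.
\end{equation*}
This holds for each of the finitely many pairs $k,l$. With (\ref{small-iota-eq}), it gives $\dist(\Theta_j,\Theta_j')\lesssim\varepsilon_j^2$ for $\uf$-almost all $j$, a contradiction.
\end{proof}

\section{Deformations of projective modules with a connection}

We now apply Proposition (\ref{comparison-prop}) to the modules of Example (\ref{projective-ex}). To compare smooth matrices over different tori, we identify them with their sequences of Fourier coefficients, and we set $\|a\|_s=\sum_k(1+|k|)^s|\hat a(k)|$.

\begin{definition}
Let $\mathcal{O}\subseteq\Sk$. A family $(p_\Theta,X_\Theta)_{\Theta\in\mathcal{O}}$ of connection pairs over the $\qt{\Theta}$, all of the same size, is a \emph{H\"older family} with constant $K$ when, for all $\Theta,\Theta'\in\mathcal{O}$ and $|x|\leq1$:
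\begin{equation*}
\|p_\Theta\|_1+\|X_{\Theta,x}\|_1\leq K,\qquad\|p_\Theta-p_{\Theta'}\|_0+\|X_{\Theta,x}-X_{\Theta',x}\|_0\leq K|\Theta-\Theta'|^{\frac12}.
\end{equation*}
\end{definition}

\begin{theorem}\label{family-thm}
Every connection pair over $\qt{\Theta_0}$ belongs to a H\"older family defined on a neighborhood of $\Theta_0$. For any H\"older family with constant $K$, the metrized quantum vector bundles $\M_\Theta=\qt{\Theta}^Np_\Theta$ satisfy:
\begin{equation*}
\dist(\Theta,\Theta')^{\frac12}\lesssim\mprop(\M_\Theta,\M_{\Theta'})\leq C_K|\Theta-\Theta'|^{\frac12}\qquad(\Theta,\Theta'\in\mathcal{O}),
\end{equation*}
where $C_K$ depends only on $n$, $\|\cdot\|$ and $K$.
\end{theorem}

\begin{proof}
The adjoint of a sequence of coefficients does not depend on $\Theta$, and the product $\ast_\Theta$ of $\qt{\Theta}$ satisfies:
\begin{equation*}
\|a\ast_\Theta b\|_s\leq\|a\|_s\|b\|_s,\qquad\|a\ast_\Theta b-a\ast_{\Theta'}b\|_s\leq|\Theta-\Theta'|\,\|a\|_{s+1}\|b\|_{s+1}.
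\end{equation*}
Let $(p,X)$ be a pair over $\qt{\Theta_0}$. Then $e_\Theta=p\ast_\Theta p-p$ is Lipschitz in $\Theta$ for $\|\cdot\|_2$, and $\|e_\Theta\|_2\leq\frac18$ on a small ball $\mathcal{O}$ around $\Theta_0$. Computing over $\qt{\Theta}$ and using the binomial series, we define:
\begin{align*}
p_\Theta&=\tfrac12+(p-\tfrac12)(1+4e_\Theta)^{-\frac12},\\
X_{\Theta,x}&=p_\Theta X_xp_\Theta+(1-p_\Theta)X_x(1-p_\Theta)+(\delta_xp_\Theta)p_\Theta-p_\Theta(\delta_xp_\Theta).
\end{align*}
As $(p-\frac12)^2=\frac14+e_\Theta$, the element $p_\Theta$ is a projection. It is smooth, being a holomorphic function of a smooth element. The relations (\ref{pair-eq}) hold, and we recover $(p,X)$ at $\Theta_0$. The $j$-th power of $4e_\Theta$ is at most $2^{-j}$ for $\|\cdot\|_2$. By telescoping, it is Lipschitz in $\Theta$ for $\|\cdot\|_1$, with constant $O(j2^{-j})$. So $p_\Theta$ is bounded for $\|\cdot\|_2$ and Lipschitz for $\|\cdot\|_1$. Hence $X_{\Theta,x}$ is bounded for $\|\cdot\|_1$ and Lipschitz for $\|\cdot\|_0$, and we have a H\"older family.

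The lower bound follows from Theorem (\ref{lower-thm}). For the upper bound, let $(p,X)$ and $(p',X')$ be the pairs at $\Theta\neq\Theta'$, and let $\Phi,\Phi'$ be Gaussian maps of scale $h=|\Theta-\Theta'|$. Since $1-\mu(k)\lesssim\sqrt h\,|k|$, both $\|\Phi(p)-p'\|$ and $\|\Phi(X_x)-X_x'\|$ are at most $C_K\sqrt h$ for $\|x\|=1$. By Lemma (\ref{Gaussian-lemma})(3), for $\xi\in\Ball$ and $\|x\|=1$:
\begin{equation}\label{almost-eq}
\|\Phi(\xi)p'-\Phi(\xi)\|\leq C_K\sqrt h,\qquad\|\Phi(\xi)X_x'-\Phi(\xi X_x)\|\leq C_K\sqrt h,
\end{equation}
where we used $\xi=\xi p$. Define $T\xi=\Phi(\xi)p'$ and $T'\eta=\Phi'(\eta)p$. By symmetry, it suffices to check the first half of each condition in Proposition (\ref{comparison-prop}).

Condition (a) holds because $\Phi(\xi)p'\Phi(\xi)^\ast\leq\Phi(\xi)\Phi(\xi)^\ast\leq\Phi(\xi\xi^\ast)$, by complete positivity.

Let $\xi\in\Ball$. Right multiplication by $p'$ is a contraction which commutes with $\alpha'$, so $\Nab'(T\xi)\leq\Nab'(\Phi(\xi))$. By (\ref{limsup-eq}) and (\ref{almost-eq}), the latter is at most $1+C_K\sqrt h$. As $\|T\xi\|\leq1$, rescaling $T\xi$ gives (b) with $\varepsilon=C_K\sqrt h$.

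Finally, (\ref{limsup-eq}) gives $\Lip_\Theta(\xi)\leq C_K$. Therefore:
\begin{equation*}
\|T'T\xi-\xi\|\leq\|\Phi'(T\xi)-\xi\|\leq\|T\xi-\Phi(\xi)\|+\|\Phi'\Phi(\xi)-\xi\|\leq C_K\sqrt h,
\end{equation*}
which is (c).
\end{proof}

\section{The modular propinquity between Heisenberg modules}

The constant in Theorem (\ref{family-thm}) depends on a presentation by projections, over which we have no control as $\sv(\Theta)$ tends to $0$ or as $d$ grows. For Heisenberg modules we avoid presentations and build the comparison maps from the connection itself. We assume Hypothesis (\ref{data-hyp}) throughout this section. Primed symbols refer to $\Theta'$.

The first step is to choose nearby embeddings for nearby tori, as Remark (\ref{independence-rmk}) allows us to do.

\begin{lemma}\label{B-lemma}
Let $h=|\Theta-\Theta'|>0$, assume $\sv(\Theta)\geq4h$, and let $\tau$ be an embedding for $\Theta$. Then $\Theta'$ is regular and has an embedding $\tau'$ such that:
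\begin{equation}\label{B-eq}
\tau'=\tau+\nu B,\qquad\tau=\tau'+\nu'B',\qquad|B|,|B'|\leq h,\qquad h|\Omega|,\,h|\Omega'|\leq\tfrac12
\end{equation}
for some $B,B'\in\Sk$. Moreover, (\ref{B-eq}) implies $\Theta'-\Theta=-2B-B\Omega B$ and $\nu'=\nu R$, where $R=(1+B\Omega)^{-1}$.
\end{lemma}

\begin{proof}
We have $\sv(\Theta')\geq3h$, so $h|\Omega|\leq\frac14$ and $h|\Omega'|\leq\frac13$. For any $B\in\Sk$, the map $\tau'=\tau+\nu B$ satisfies:
\begin{equation*}
\omega(\tau'k,\tau'l)=k\cdot(\Xi-2B-B\Omega B)l,\qquad\omega(\nu x,\tau'k)=k\cdot(1+B\Omega)x.
\end{equation*}
This proves the last assertion. The map $B\mapsto-\frac12(\Theta'-\Theta+B\Omega B)$ is a strict contraction of $\{B\in\Sk:|B|\leq\frac58h\}$. For its fixed point $B$, the map $\tau'$ is an embedding for $\Theta'$. Then $B'=-(1+B\Omega)B$ is skew, has norm at most $h$, and satisfies $\tau=\tau'+\nu'B'$.
\end{proof}

We use the same hypothesis for the next two lemmas. It is symmetric in $\Theta$ and $\Theta'$.

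\begin{hypothesis}\label{pair-hyp}
The matrices $\Theta,\Theta'$ are regular, $h>0$, and (\ref{B-eq}) holds with $B,B'\in\Sk$.
\end{hypothesis}

Both modules are then completions of $\Sch$, and $\alpha'^x=\alpha^{Rx}$, where $|R|\leq2$ and $|R-1|\leq2h|\Omega|$. The matrices $A=1+\frac12\Omega B$ and $B$ satisfy the conditions of Definition (\ref{Gaussian-def}). Let $W$, $\pi$ and $\Phi$ be the associated objects. For Schwartz functions $\varphi,\psi$ on $\R^n$, we define an operator on $\Sch$ by:
\begin{equation*}
T_{\varphi,\psi}=(2\pi)^{-\frac n2}\iint\varphi(x)\psi(y)e^{-ix\cdot y}\,\alpha^{-RBy}\alpha^x\,dx\,dy.
\end{equation*}
The integral converges in $\Sch$, since the Schwartz seminorms of $\alpha^x\xi$ grow polynomially in $x$. We use the unitary Fourier transform, so $\hat f(y)=(h/\pi)^{n/4}e^{-h|y|^2/2}$, and we set $T=T_{f,\hat f}$.

The following lemma is the core of this section. It compares the two module norms with no loss in the constant.

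\begin{lemma}\label{transfer-lemma}
Assume Hypothesis (\ref{pair-hyp}). For all $\xi\in\Sch$:
\begin{equation*}
\|T_{\varphi,\psi}\xi\|_{\Hei_{\Theta'}}\leq\|\varphi\|_{L^2}\|\psi\|_{L^2}\|\xi\|_{\Hei_\Theta},\qquad\inner{T\xi}{T\xi}'\leq\Phi\inner{\xi}{\xi}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\varphi$ and $\psi$ are unit vectors. The operators $Z(k,x)=\sigma(\tau k+\nu x)\otimes\rho(k)$ satisfy:
\begin{equation*}
Z(k,x)Z(l,y)=e^{\frac i2(k\cdot\Theta l+x\cdot\Omega y+l\cdot x-k\cdot y)}Z(k+l,x+y).
\end{equation*}
We have $\alpha^x=Z(0,x)$, $\varpi^k=Z(k,0)$ and $\varpi'^k=Z(k,Bk)$. Using $k\cdot Bk=0$, we compute:
\begin{equation*}
\alpha^{-x}\varpi'^k\alpha^{x-Bk}=e^{\frac i2(Bk\cdot\Omega x-k\cdot x)}Z(0,-x)Z(k,x)=e^{-ix\cdot Ak}\varpi^k.
\end{equation*}
Let $\zeta(x)=\varphi(x)\alpha^x\xi$, which is a Schwartz function from $\R^n$ to $\Sch$. By the last identity:
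\begin{equation}\label{transfer-eq}
\int\left(\zeta(x),\varpi'^k\zeta(x-Bk)\right)_{L^2}dx=(W^k\bar\varphi,\bar\varphi)_{L^2}\,(\xi,\varpi^k\xi)_{L^2}.
\end{equation}
The right side of (\ref{transfer-eq}) is the $k$-th Fourier coefficient of $\Phi_\varphi\inner{\xi}{\xi}$, where $\Phi_\varphi$ is the composition of $\pi$ with the slice by the vector state of $\bar\varphi$. The map $\Phi_\varphi$ is unital and completely positive, and $\Phi_f=\Phi$.

By Plancherel's theorem, the left side of (\ref{transfer-eq}) equals:
\begin{equation*}
\int e^{-ik\cdot By}\left(\hat\zeta(y),\varpi'^k\hat\zeta(y)\right)_{L^2}dy.
\end{equation*}
This is the $k$-th Fourier coefficient of $\int\inner{\chi(y)}{\chi(y)}'dy$, where $\chi(y)=\alpha'^{-By}\hat\zeta(y)$. Therefore:
\begin{equation*}
\int\inner{\chi(y)}{\chi(y)}'dy=\Phi_\varphi\inner{\xi}{\xi}.
\end{equation*}
Now $\eta=T_{\varphi,\psi}\xi$ equals $\int\psi(y)\chi(y)\,dy$. Hence:
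\begin{equation*}
0\leq\int\inner{\chi(y)-\bar\psi(y)\eta}{\chi(y)-\bar\psi(y)\eta}'dy=\Phi_\varphi\inner{\xi}{\xi}-\inner{\eta}{\eta}',
\end{equation*}
which proves both assertions.
\end{proof}

We extend $T_{\varphi,\psi}$ by continuity to a map from $\Hei_\Theta$ to $\Hei_{\Theta'}$. Exchanging the roles of $\Theta$ and $\Theta'$ defines $\Phi'$ and $T':\Hei_{\Theta'}\to\Hei_\Theta$.

\begin{lemma}\label{conditions-lemma}
Assume Hypothesis (\ref{pair-hyp}). The maps $T$ and $T'$ satisfy the conditions of Proposition (\ref{comparison-prop}) with $\varepsilon\lesssim\sqrt h$.
\end{lemma}

\begin{proof}
By symmetry, we only check the first half of each condition. Condition (a) is Lemma (\ref{transfer-lemma}). Let $\xi\in\Ball$.

For (b), let $z\in\R^n$. By (\ref{alpha-eq}), we have $\alpha'^zT=T_{\varphi_z,\psi_z}\alpha^{Rz}$ on $\Sch$, hence on $\Hei_\Theta$, where:
\begin{equation*}
\varphi_z(x)=e^{iRz\cdot\Omega x}f(x),\qquad\psi_z(y)=e^{-iRz\cdot\Omega RBy}\hat f(y).
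\end{equation*}
These are unit vectors, and $\|\varphi_z-f\|_{L^2}+\|\psi_z-\hat f\|_{L^2}\lesssim|\Omega|\sqrt h\,\|z\|$. We write:
\begin{equation*}
\alpha'^zT\xi-T\xi=T_{\varphi_z,\psi_z}(\alpha^{Rz}\xi-\xi)+T_{\varphi_z-f,\psi_z}\xi+T_{f,\psi_z-\hat f}\,\xi.
\end{equation*}
Lemma (\ref{transfer-lemma}) now gives:
\begin{equation*}
\Nab'(T\xi)\leq1+Ch|\Omega|+C|\Omega|\sqrt h\,\|\xi\|.
\end{equation*}
By Lemma (\ref{uncertainty-lemma}), $|\Omega|^{1/2}\|\xi\|\lesssim1$. As $h|\Omega|\leq1$, we get $\CDN'(T\xi)\leq1+\lambda$ with $\lambda=C(h|\Omega|)^{1/2}$. The vector $(1+\lambda)^{-1}T\xi$ lies in $\Ball'$, and its distance to $T\xi$ is at most $\lambda\|\xi\|\lesssim\sqrt h$.

For (c), let $w(x,y)=(2\pi)^{-n/2}f(x)\hat f(y)e^{-ix\cdot y}$. Then:
\begin{equation*}
\iint w=\int\hat f^2=1,\qquad\iint|w|=2^{\frac n2},\qquad\iint|w(x,y)|(|x|+h|y|)\,dx\,dy\lesssim\sqrt h.
\end{equation*}
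The matrix $R$ of the reversed pair is $R^{-1}$, so on $\Sch$ the maps $T$ and $T'$ agree, respectively, with:
\begin{equation*}
T_1=\iint w(x,y)\,\alpha^{-RBy}\alpha^x\,dx\,dy,\qquad T_2=\iint w(x,y)\,\alpha^{-B'y}\alpha^{Rx}\,dx\,dy.
\end{equation*}
These are bounded operators on $\Hei_\Theta$, of norm at most $2^{n/2}$. By density, $T'T=T_2T_1$ on $\Hei_\Theta$. Since $\|\alpha^u\alpha^v\xi-\xi\|\leq\|u\|+\|v\|$, both $\|T_1\xi-\xi\|$ and $\|T_2\xi-\xi\|$ are $\lesssim\sqrt h$. Hence $\|T'T\xi-\xi\|\lesssim\sqrt h$.
\end{proof}

We can now state and prove our main result on Heisenberg modules.

\begin{theorem}\label{main-thm}
Let $n\geq2$ and let $\|\cdot\|$ be a norm on $\R^n$. There are constants $c,C>0$, depending on nothing else, with the following property. For any data as in Hypothesis (\ref{data-hyp}) and every $\Theta\in\Sk$, the module $\Hei_\Theta$, with the norm:
\begin{equation*}
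\CDN(\xi)=\sup\left\{\|\xi\|_{\Hei_\Theta},\frac{\|\alpha^x\xi-\xi\|_{\Hei_\Theta}}{\|x\|}:x\in\R^n\setminus\{0\}\right\},
\end{equation*}
is a Leibniz metrized quantum vector bundle over $(\qt{\Theta},\Lip_\Theta)$. Moreover, for all $\Theta,\Theta'\in\Sk$:
\begin{equation*}
c\,\dist(\Theta,\Theta')^{\frac12}\leq\mprop(\Hei_\Theta,\Hei_{\Theta'})\leq C\,|\Theta-\Theta'|^{\frac12}.
\end{equation*}
In particular, every $\Theta$, regular or not, has a neighborhood on which the ratio $\mprop(\Hei_\Theta,\Hei_{\Theta'})/|\Theta-\Theta'|^{1/2}$ stays in $[c,C]$ for $\Theta'\neq\Theta$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem-Definition (\ref{Heisenberg-def}) and Theorem (\ref{dnorm-thm}). The lower bound follows from Theorem (\ref{lower-thm}) and $\qprop\leq\mprop$.

Let $h=|\Theta-\Theta'|>0$. If $\sv(\Theta)\geq4h$, the upper bound follows from Lemmas (\ref{B-lemma}) and (\ref{conditions-lemma}) and Proposition (\ref{comparison-prop}). Otherwise, $\sv(\Theta)$ and $\sv(\Theta')$ are both less than $5h$. By Lemma (\ref{uncertainty-lemma}), all the elements of $\Ball$ and $\Ball'$ then have norm $\lesssim\sqrt h$. So Proposition (\ref{comparison-prop}) applies with $T=0$, $T'=0$, any Gaussian maps of scale $h$, and $\varepsilon\lesssim\sqrt h$.
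\end{proof}

\begin{corollary}
Let $n=2$, use the notations of Remark (\ref{source-rmk}), and set $\Hei_{p/q}^{p,q,d}=\{0\}$. There are $c,C>0$, depending only on $\|\cdot\|$, such that for all $p,q,d$ and all $\theta,\theta'\in\R$:
\begin{equation*}
\mprop\left(\Hei_\theta^{p,q,d},\Hei_{\theta'}^{p,q,d}\right)\leq C|\theta-\theta'|^{\frac12}.
\end{equation*}
If $\theta$ and $\theta'$ lie in the same interval $[\frac j2,\frac{j+1}2]$ with $j\in\Z$, then also:
\begin{equation*}
\mprop\left(\Hei_\theta^{p,q,d},\Hei_{\theta'}^{p,q,d}\right)\geq c|\theta-\theta'|^{\frac12}.
\end{equation*}
\end{corollary}

\begin{proof}
As $g^{\mathsf T}\mathsf{J}g=\det(g)\mathsf{J}$, the orbit of $\theta$ is contained in $\pm\theta+\Z$. If $\theta$ and $\theta'$ lie in such an interval, then $\theta$ is a point of $\pm\theta+\Z$ nearest to $\theta'$. So $\dist(\Theta,\Theta')=2\pi|\theta-\theta'|$, and Theorem (\ref{main-thm}) applies.
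\end{proof}

\begin{remark}
The lower constant $c$ comes from a compactness argument, and we do not give its value. When $\Theta'$ is much closer to another point of the orbit of $\Theta$ than to $\Theta$ itself, the two bounds of Theorem (\ref{main-thm}) differ. In that case Theorem (\ref{lower-thm}) still gives the distance between the base spaces up to constants, but we do not determine the distance between the modules.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCFL23} J. Bassi, R. Conti, C. Farsi and F. Latr\'emoli\`ere, \emph{Isometry groups of inductive limits of metric spectral triples and Gromov-Hausdorff convergence}, arXiv:2302.09117.

\bibitem{Connes80} A. Connes, \emph{C*-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{290} (1980), A599--A604.

\bibitem{ConnesRieffel87} A. Connes and M. A. Rieffel, \emph{Yang-Mills for noncommutative two-tori}, Contemp. Math. \textbf{62} (1987), 237--266.

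\bibitem{Exel93} R. Exel, \emph{The soft torus and applications to almost commuting matrices}, Pacific J. Math. \textbf{160} (1993), 207--217.

\bibitem{Gao18} L. Gao, \emph{Continuous perturbations of noncommutative Euclidean spaces and tori}, J. Operator Theory \textbf{79} (2018).

\bibitem{GLL24} M. Gerhold, A. Lamando and F. Luef, \emph{Linear deformations of Heisenberg modules and Gabor frames}, arXiv:2406.03724.

\bibitem{GPSS21} M. Gerhold, S. K. Pandey, O. M. Shalit and B. Solel, \emph{Dilations of unitary tuples}, J. Lond. Math. Soc. \textbf{104} (2021), arXiv:2006.01869.

\bibitem{GS22} M. Gerhold and O. M. Shalit, \emph{Dilations of $q$-commuting unitaries}, Int. Math. Res. Not. (2022).

\bibitem{HR95} U. Haagerup and M. R{\o}rdam, \emph{Perturbations of the rotation C*-algebras and of the Heisenberg commutation relation}, Duke Math. J. \textbf{77} (1995), 627--656.

\bibitem{dlHS84} P. de la Harpe and G. Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier \textbf{34} (1984), 241--260.

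\bibitem{Huang18} L. Huang, \emph{Metrized quantum vector bundles over quantum tori built from Riemannian metrics and Rosenberg's Levi-Civita connections}, SIGMA \textbf{14} (2018), arXiv:1803.04036.

\bibitem{L-quantum} F. Latr\'emoli\`ere, \emph{The quantum Gromov-Hausdorff propinquity}, Trans. Amer. Math. Soc. \textbf{368} (2016), 365--411.

\bibitem{L-dual} F. Latr\'emoli\`ere, \emph{The dual Gromov-Hausdorff propinquity}, J. Math. Pures Appl. \textbf{103} (2015), 303--351.

\bibitem{L-triangle} F. Latr\'emoli\`ere, \emph{The triangle inequality and the dual Gromov-Hausdorff propinquity}, Indiana Univ. Math. J. \textbf{66} (2017), 297--313.

\bibitem{L-tori} F. Latr\'emoli\`ere, \emph{Convergence of fuzzy tori and quantum tori for the quantum Gromov-Hausdorff propinquity: an explicit approach}, M\"unster J. Math. \textbf{8} (2015), arXiv:1312.0069.

\bibitem{L-modular} F. Latr\'emoli\`ere, \emph{The modular Gromov-Hausdorff propinquity}, Dissertationes Math. \textbf{544} (2019), arXiv:1608.04881.

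\bibitem{L-Heisenberg} F. Latr\'emoli\`ere, \emph{Heisenberg modules over quantum $2$-tori are metrized quantum vector bundles}, Canad. J. Math. \textbf{72} (2020), arXiv:1703.07073.

\bibitem{L-convergence} F. Latr\'emoli\`ere, \emph{Convergence of Heisenberg modules over quantum $2$-tori for the modular Gromov-Hausdorff propinquity}, J. Operator Theory \textbf{84} (2020), arXiv:1803.06601.

\bibitem{Lax54} P. D. Lax, \emph{Symmetrizable linear transformations}, Comm. Pure Appl. Math. \textbf{7} (1954), 633--647.

\bibitem{Mackey49} G. W. Mackey, \emph{A theorem of Stone and von Neumann}, Duke Math. J. \textbf{16} (1949), 313--326.

\bibitem{Rieffel88} M. A. Rieffel, \emph{Projective modules over higher-dimensional noncommutative tori}, Canad. J. Math. \textbf{40} (1988), 257--338.

\bibitem{Rieffel98} M. A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. \textbf{3} (1998), 215--229.

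\bibitem{Rieffel04} M. A. Rieffel, \emph{Gromov-Hausdorff distance for quantum metric spaces}, Mem. Amer. Math. Soc. \textbf{168} (2004), no. 796.

\end{thebibliography}

\end{document}
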